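# A short proof of the Ball–Lavrauw tensor theorem for arcs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ball and Lavrauw proved that the tangent forms of an arc $\mathcal A$ in $\mathrm{PG}(k-1,q)$ are specialisations of a single multihomogeneous polynomial, modulo the forms vanishing on $\mathcal A$. We give a self-contained proof of about one page. It rests on a product formula: up to one global constant, the tangent form at a $(k-2)$-subset $S$ takes the value $\prod_u\det(S,a,u)^{-1}$ at a point $a\in\mathcal A\setminus S$, where $u$ runs over the remaining points of $\mathcal A$. The scaled lemma of tangents, which is the hard part of the original proof, then reduces to the fact that determinants are alternating.

## 1. The theorem

Let $k\ge3$, and let $\mathcal A$ be an *arc* in $\mathrm{PG}(k-1,q)$: a set of points any $k$ or fewer of which are linearly independent. Order $\mathcal A$, and identify each of its points with a fixed vector of $\mathbb F_q^k$. Assume $|\mathcal A|\ge k-2$ and write
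$$|\mathcal A|=q+k-1-t,\qquad m=k-1,\qquad \varepsilon=(-1)^{t+1}\in\mathbb F_q .$$
We take $t\ge1$. This is implicit in [1], since conditions (i) and (ii) below contradict each other when $t=0$; see Remark 3.

When a subset of $\mathcal A$ is used as a tuple, it is listed in increasing order. For a tuple $T$ of distinct points of $\mathcal A$, let $s(T)$ be the parity of the permutation that sorts it.

A $(k-2)$-subset $S$ of $\mathcal A$ lies in $q+1$ hyperplanes. Of these, $q+1-t$ contain exactly one further point of $\mathcal A$. The other $t$ contain none, and are the *tangent hyperplanes* at $S$. The *tangent form* $f_S(X)$ is a product of $t$ linear forms defining them.

We scale the tangent forms exactly as in [1]. Let $E$ consist of the first $k-2$ points of $\mathcal A$, and scale $f_E$ arbitrarily. For $S\neq E$, let $e$ be the first point of $E\setminus S$, let $z$ be the last point of $S\setminus E$, put $S'=(S\cup\{e\})\setminus\{z\}$, and require
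$$f_S(e)=\varepsilon^{s(S,e)}f_{S'}(z). \tag{1}$$

Let $V_t$ be the space of forms of degree $t$ in $X=(X_1,\dots,X_k)$ over $\mathbb F_q$, and let $\Phi_t$ be the subspace of forms vanishing on $\mathcal A$. Let $Y_1,\dots,Y_m$ be $k$-tuples of variables. Let $J$ be the ideal generated by all $\varphi(Y_j)$ with $\varphi\in\Phi_t$ and $1\le j\le m$.

**Theorem** (Ball and Lavrauw [1, Theorem 1]). *There is a polynomial $F(Y_1,\dots,Y_m)$, homogeneous of degree $t$ in each $Y_j$, with the following properties.*

*(i) For distinct $a_1,\dots,a_{k-2}\in\mathcal A$ with underlying set $S$,*
$$F(a_1,\dots,a_{k-2},X)\equiv\varepsilon^{s(a_1,\dots,a_{k-2})}f_S(X)\pmod{\Phi_t}.$$

*(ii) If $a_1,\dots,a_m\in\mathcal A$ are not all distinct, then $F(a_1,\dots,a_m)=0$.*

*(iii) For every $\sigma\in\mathrm{Sym}(m)$, of parity $s$,*
$$F(Y_{\sigma(1)},\dots,Y_{\sigma(m)})\equiv\varepsilon^{s}F(Y_1,\dots,Y_m)\pmod J .$$

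*(iv) A polynomial of this multidegree satisfying (i)–(iii) is unique modulo $J$.*

## 2. Previous work and what is new

The case $k=3$ was proved by Ball and Lavrauw in [2], and the general case in [1]. Both proofs rest on Segre's lemma of tangents [9]. In Ball's coordinate-free form [4], this says that for a $(k-3)$-subset $D\subset\mathcal A$ and distinct $x,y,z\in\mathcal A\setminus D$,
$$f_{D\cup x}(y)\,f_{D\cup y}(z)\,f_{D\cup z}(x)=\varepsilon\, f_{D\cup y}(x)\,f_{D\cup z}(y)\,f_{D\cup x}(z). \tag{$*$}$$

The proof in [1] has three stages.

1. It proves a version of $(*)$ and deduces the *scaled* lemma of tangents: the value $f_S(a)$ depends only on the set $S\cup\{a\}$, up to a prescribed sign [1, Lemmas 2 and 3]. This is an induction with a separate base lemma and four cases in the inductive step.
2. A second induction extends these values to a multilinear form on the span of the Veronese image of $\mathcal A$ [1, Lemma 4].
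3. The multilinear form is pulled back through the Segre and Veronese maps, and two further inductions give (iii) and (iv).

I know of no essentially simpler proof in the literature. The later exposition [3] also starts from $(*)$. So does the earlier normalisation of Ball and Chowdhury ([5, Section 3], [7]), which uses signed products of ratios of tangent values. The recent work on the MDS conjecture by Fan [8] and by Chen and Huang [6] takes its input on tangent forms from [3].

**What is new** is the product formula (4) below, which solves the recursion (1) explicitly, and the resulting proof, which uses neither $(*)$ nor any lemma of [1].

The finite-field input is still Segre's: the nonzero slopes in a pencil of hyperplanes multiply to $-1$. The earlier proofs apply this to three pencils and multiply the results, so that the products over the rest of the arc cancel. They must then rebuild a globally consistent function from the local relations $(*)$. We use one pencil and keep the product over the rest of the arc. Written with determinants, it already is the required global function. The closest statement I know is a formula for the logarithmic derivative of the tangent envelope in even characteristic [6, Section 4], whose proof assumes the envelope theorem of [3].

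Stages 2 and 3 are replaced by a single interpolation formula. This is standard linear algebra, and plays the role of the "$t$-socle" of [1]. It gives (iii) as an equality of polynomials, and gives uniqueness from (i) and (ii) alone.

## 3. Proof of the theorem

For $T=(a_1,\dots,a_m)\in\mathcal A^m$, put $g(T)=0$ if $T$ has a repeated entry, and otherwise put
$$g(T)=\prod_{u\in\mathcal A\setminus T}\det(a_1,\dots,a_m,u)^{-1}. \tag{2}$$
The determinants are nonzero because $\mathcal A$ is an arc. There are $q-t$ of them, and $(-1)^{q-t}=\varepsilon$ because $(-1)^q=-1$ in $\mathbb F_q$. Hence, for a permutation $\sigma$ of parity $s$,
$$g(a_{\sigma(1)},\dots,a_{\sigma(m)})=\varepsilon^s g(a_1,\dots,a_m). \tag{3}$$

### Step 1: the product formula

*There is a constant $c\ne0$ such that*
$$f_S(a)=c\,g(S,a)\qquad\text{for all $(k-2)$-subsets $S\subseteq\mathcal A$ and all $a\in\mathcal A$.} \tag{4}$$

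Fix $S$ and write $[x,y]=\det(S,x,y)$. Let the tangent hyperplanes at $S$ be $\langle S,v_1\rangle,\dots,\langle S,v_t\rangle$, with $v_1$ scaled so that $f_S(X)=\prod_i[X,v_i]$. The set $U=(\mathcal A\setminus S)\cup\{v_1,\dots,v_t\}$ represents each of the $q+1$ one-dimensional subspaces of $\mathbb F_q^k/\langle S\rangle$ exactly once. For $a\in\mathcal A\setminus S$ we have
$$P(a):=\frac{f_S(a)}{g(S,a)}=\prod_{u\in U\setminus\{a\}}[a,u]\neq0 .$$

Let $a,b\in\mathcal A\setminus S$ be distinct. If $u\in U\setminus\{a,b\}$ is $\alpha a+\beta b$ modulo $\langle S\rangle$, then $[a,u]/[b,u]=-\beta/\alpha$. As $u$ varies, this ratio takes each value in $\mathbb F_q^*$ exactly once. Therefore
$$\frac{P(a)}{P(b)}=\frac{[a,b]}{[b,a]}\prod_{\lambda\in\mathbb F_q^*}\lambda=(-1)(-1)=1 .$$
So $f_S(a)=c_S\,g(S,a)$ for some $c_S\ne0$ independent of $a$. This also holds for $a\in S$, where both sides vanish.

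Now let $S\ne E$, with $e,z,S'$ as in (1). The points of $E$ precede all others, so $z$ is the last point of $S\cup\{e\}$. Thus $(S',z)$ is the increasing rearrangement of $(S,e)$, and (3) gives
$$g(S,e)=\varepsilon^{s(S,e)}g(S',z)\neq 0.$$
Comparing with (1), we get $c_S=c_{S'}$. Repeating the move $S\mapsto S'$ leads to $E$, so (4) holds with $c=c_E$.

### Step 2: interpolation

The evaluation map $V_t/\Phi_t\to\mathbb F_q^{\mathcal A}$ is injective, so it has a linear left inverse. For $a\in\mathcal A$, let $p_a\in V_t$ represent the image of the $a$-th unit vector under this left inverse. Then
$$f\equiv\sum_{a\in\mathcal A}f(a)\,p_a\pmod{\Phi_t}\qquad\text{for all } f\in V_t. \tag{5}$$
Define
$$F(Y_1,\dots,Y_m)=c\sum_{a_1,\dots,a_m\in\mathcal A}g(a_1,\dots,a_m)\,p_{a_1}(Y_1)\cdots p_{a_m}(Y_m). \tag{6}$$
This is homogeneous of degree $t$ in each $Y_j$.

Fix all the arguments of $g$ but one. The resulting function on $\mathcal A$ is the restriction of a form in $V_t$. Indeed, it is zero if the fixed arguments contain a repetition, and otherwise it is $\pm f_S/c$ by (3) and (4), where $S$ is the set of fixed arguments. Evaluating (5) at $b\in\mathcal A$ therefore gives
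$$\sum_{a\in\mathcal A}g(\dots,a,\dots)\,p_a(b)=g(\dots,b,\dots).$$
Carrying out the $m$ summations in (6) one after another, we obtain
$$F(b_1,\dots,b_m)=c\,g(b_1,\dots,b_m)\qquad\text{for all } b_1,\dots,b_m\in\mathcal A. \tag{7}$$

### Step 3: the four properties

**(i)** By (7), (3) and (4), the two sides take the same value at every point of $\mathcal A$. Their difference therefore lies in $\Phi_t$.

**(ii)** This follows from (7) and the definition of $g$.

**(iii)** In the sum (6) for $F(Y_{\sigma(1)},\dots,Y_{\sigma(m)})$, rename $a_j$ as $a_{\sigma(j)}$ and apply (3). This gives (iii) as an equality.

**(iv)** Every polynomial $G$ that is homogeneous of degree $t$ in each $Y_j$ satisfies
$$G\equiv\sum_{a_1,\dots,a_m\in\mathcal A}G(a_1,\dots,a_m)\,p_{a_1}(Y_1)\cdots p_{a_m}(Y_m)\pmod J .$$
For a monomial this is the product of $m$ instances of (5), and the general case follows by linearity. If $G$ satisfies (i) and (ii), then it agrees with $F$ on $\mathcal A^m$. By (7) and (6), the right-hand side is then $F$. $\qquad\blacksquare$

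## 4. Remarks

The proof is complete, and nothing below is used in it.

**1. The lemmas of tangents are by-products.** By (3) and (4), the function called $g$ in [1] is our $c\,g$. So the scaled lemma of tangents [1, Lemma 3] is just (3). Segre's relation $(*)$ follows too. We have $f_{D\cup x}(y)=\kappa_x\,g(D,x,y)$ with $\kappa_x$ independent of $y$, and three applications of (3) produce the factor $\varepsilon^3=\varepsilon$.

**2. An example.** Let $\mathcal A$ be the conic consisting of $(0,0,1)$ and the points $a_x=(1,x,x^2)$ for $x\in\mathbb F_q$, so that $t=1$. For $x\ne y$, formula (2) gives
$$g(a_x,a_y)^{-1}=(y-x)^{q-1}\prod_{u\in\mathbb F_q\setminus\{x,y\}}(u-x)(u-y)=\frac{-1}{y-x}\cdot\frac{-1}{x-y}.$$
Hence $g(a_x,a_y)=-(x-y)^2$. As (4) predicts, this is the value at $a_y$ of the form $-(x^2X_1-2xX_2+X_3)$, which defines the tangent line at $a_x$.

**3. The case $t=0$.** This case occurs for hyperovals. Each $f_S$ is then a nonzero constant, and $F$ must be constant. So (i) forces $F\neq0$, while (ii) forces $F=0$.

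Everything except (ii) survives. Step 1 is still valid for $a\notin S$, with the constant $f_S$ as an extra factor in the formula for $P(a)$. By (3) and (4), the value of $g$ on tuples of distinct points is then unchanged when one entry is replaced by an unused point. Since $|\mathcal A|>m$, such replacements connect any two of these tuples, so $c\,g=f_E$ on all of them. Now (3) forces $\varepsilon=1$, and $F=f_E$ is the unique constant satisfying (i) and (iii).
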